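\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dhat}{\widehat{d}}
\DeclareMathOperator{\MST}{MST}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Equilateral Sets and Polynomial-Time Minimum Spanning Trees\\ under Semi-Random Corruptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

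\begin{abstract}
We study the time needed to approximate a metric minimum spanning tree when each distance is replaced, independently with probability $p$, by an adversarial value. Anand, Gupta, Jayaram, Lee, and Vakilian recently gave an inefficient $O(\log n)$-approximation for $p<1/4$, together with evidence that polynomial time cannot achieve even $n^{1/3-\eps}$. We show that this barrier has a single geometric cause, large equilateral sets, and we overcome it in high-dimensional Euclidean space. Our algorithms work for every constant $p<1/2$ and use no true distances.
\begin{enumerate}
\item If the metric has no $q$ points whose distances agree up to a factor $1+1/q$, we give a polynomial-time $(q\log n)^{O(1)}$-approximation. In $\ell_s^D$, for any fixed $1\le s<\infty$, this is a $(D\log n)^{O(1)}$-approximation.
\item For Euclidean points in $\R^D$, we give an $O(\log n)$-approximation in time $\poly(n)\cdot D^{O(\log D)}$. This is polynomial time up to dimension $2^{O(\sqrt{\log n})}$.
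\item Under the planted clique hypothesis, for $1/3\le p<1/2$, a polynomial dependence on $q$ is necessary. With inverse-polynomial measurement accuracy we obtain a dichotomy: a family of spaces admits polynomial-time $O(n^c)$-approximations for all $c>0$ exactly when $q=n^{o(1)}$.
\end{enumerate}
\end{abstract}

\section{Introduction.}

We study efficient algorithms for the minimum spanning tree (MST) problem under \emph{semi-random corruptions}. An unknown metric $(X,d)$ on $n$ points is fixed. Each pair of points is marked independently with probability $p$, and an adversary who sees everything rewrites the marked distances. From the rewritten table alone, we must output a tree that is cheap in the true metric.

The model is the weak oracle of Bateni, Dharangutte, Jayaram, and Wang~\cite{BDJW}. It describes a cheap, unreliable substitute for an expensive similarity model. The leading example is a learned embedding, where the true metric is Euclidean and the dimension is in the hundreds or thousands. In that regime, algorithms exponential in the dimension are useless.

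The statistical side of the problem is now largely understood. A factor $\Omega(\log n)$ is unavoidable~\cite{BDJW}. Anand, Gupta, Jayaram, Lee, and Vakilian~\cite{AGJLV} match it for $p<1/4$, and show that no $o(n)$-approximation exists for $p\ge 1/2$.

The computational side is much less clear. The algorithm of~\cite{AGJLV} for general corruptions is inefficient, and they ask for an efficient one. Even when distances can only decrease and $p\le 0.1$, their fastest algorithm takes time $n^{O(\log n)}$. They also give evidence that no polynomial-time algorithm has ratio $n^{1/3-\eps}$ on all metrics. This leaves the following question.
\begin{center}
\emph{Which metrics admit good approximations in polynomial time,\\ and are high-dimensional Euclidean metrics among them?}
\end{center}

\subsection{Our Results.}

We answer the first part of the question up to polynomial factors, and the second part positively. Throughout, $p<1/2$ is a constant and corrupted values are unrestricted. Hidden constants, including the exponents of running times, depend on $p$. The algorithms are deterministic, and their guarantees hold both with high probability and in expectation. They output Hamiltonian paths, so the same ratios hold for metric TSP.

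We also allow uncorrupted answers to be imprecise. With \emph{accuracy} $\sigma\in[0,1]$, an uncorrupted pair may report any value in $[d(x,y),(1+\sigma)d(x,y)]$. The model of~\cite{BDJW,AGJLV} is $\sigma=0$.

\textbf{General metrics.} Call a set of $q\ge2$ points \emph{nearly equilateral} if all its pairwise distances lie in $[r,(1+1/q)r]$ for some $r>0$. Subsets with at least two points inherit this property. The \emph{equilateral index} $q(X)$ is the least $q\ge 2$ for which $X$ has no nearly equilateral set of $q$ points.

\begin{theorem}[General metrics]\label{thm:general}
There is a polynomial-time algorithm that, on every metric $X$, has approximation ratio $O(q^{10}\log^{30}n)$, where $q=q(X)$. It does not need to know $q$, and it tolerates accuracy $\sigma\le q^{-2}\lceil\ln n\rceil^{-5}$.
\end{theorem}

The index can be exponentially smaller than the doubling constant. Subsets of $\ell_s^D$ have $q=O(s^2D^4)$ (Lemma~\ref{lem:lp}), although their doubling constant can be $2^{\Omega(D)}$.

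\textbf{Euclidean metrics.} Here we reach the ratio $O(\log n)$, and the quasi-polynomial cost moves from the number of points to the dimension. We assume nothing about the position, conditioning or aspect ratio of the points.

\begin{theorem}[Euclidean metrics]\label{thm:euclid}
For $n$ points in Euclidean $\R^D$, with $D$ known, there is
\begin{enumerate}
\item an $O(\log n)$-approximation running in time $\poly(n)\cdot D^{O(\log D)}$, and
\item a $D\cdot\polylog(n)$-approximation running in time $\poly(n)$.
\end{enumerate}
Both tolerate accuracy $\sigma\le D^{-1}\lceil\ln n\rceil^{-24}$.
\end{theorem}

\textbf{Lower bounds and a dichotomy.} We use the search form of the planted clique hypothesis~\cite{Jerrum,Kucera}. It says that for each $0<\eps<1/2$, no randomized polynomial-time algorithm recovers a clique of size $\lceil N^{1/2-\eps}\rceil$ planted in $G(N,1/2)$, with probability at least $1/3$, for infinitely many $N$.

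\begin{theorem}[Hardness]\label{thm:hard}
Fix $p\in[1/3,1/2)$ and $\eps>0$, let $\sigma=0$, and assume the planted clique hypothesis.
\begin{enumerate}
\item Let $q=q(n)$ be efficiently computable, with $3\log_2n\le q\le n^{1/3-\eps}$. No polynomial-time algorithm has ratio $o(q/\log n)$ on all metrics with $q(X)\le q$.
\item No polynomial-time algorithm has ratio $D^{1/2-\eps}\polylog(n)$ on all Euclidean inputs. If planted clique needs time $N^{\Omega(\log N)}$, then time $\poly(n)\cdot D^{o(\log D)}$ does not suffice either.
\end{enumerate}
\end{theorem}

Under the stronger assumption, the exponent $\log D$ in Theorem~\ref{thm:euclid} is therefore optimal. The next theorem says that \emph{every} space with a large index is hard.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Fix $p\in[1/3,1/2)$ and assume the planted clique hypothesis. Let $(H_n)$ be any sequence of metric spaces, and let an instance consist of $n$ points, with repetitions allowed, in a rescaled copy of $H_n$. The following are equivalent.
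\begin{enumerate}
\item $q(H_n)=n^{o(1)}$.
\item For every $c>0$, there is a polynomial-time $O(n^c)$-approximation at accuracy $\sigma=n^{-c}$.
\end{enumerate}
\end{theorem}

Table~\ref{tab} compares these results with earlier ones. Our exponents are large and unoptimized, and the algorithms are not practical. We do not determine the best power of $q$, or whether the Euclidean ratio can be improved to $O(\log D)$.

\begin{table}[t]
\centering
\begin{tabular}{@{}lllll@{}}
\toprule
\textbf{Metric}&\textbf{Corruptions}&\textbf{Ratio}&\textbf{Runtime}&\textbf{Source}\\
\midrule
Any&General, $p<1/4$&$O(\log n)$&Inefficient&\cite{AGJLV}\\
Any&Decrease-only, $p\le0.1$&$O(\log^4n)$&$n^{O(\log n)}$&\cite{AGJLV}\\
Index $q$&General, $p<1/2$&$(q\log n)^{O(1)}$&$\poly(n)$&Thm.~\ref{thm:general}\\
$\ell_2^D$&General, $p<1/2$&$O(\log n)$&$\poly(n)D^{O(\log D)}$&Thm.~\ref{thm:euclid}\\
$\ell_2^D$&General, $p<1/2$&$D\polylog(n)$&$\poly(n)$&Thm.~\ref{thm:euclid}\\
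\bottomrule
\end{tabular}
\caption{Algorithms for MST that use only corrupted distances.}\label{tab}
\end{table}

\textbf{Paper Outline.} Section~\ref{sec:overview} explains the ideas and collects the probabilistic facts. Section~\ref{sec:seeds} reduces the problem to a search for small clusters. Sections~\ref{sec:general} and~\ref{sec:euclid} carry out this search in general and Euclidean metrics. Section~\ref{sec:lower} proves the lower bounds.

\subsection{Related Work.}

Carving around clusters of logarithmic size and estimating distances by medians both appear in~\cite{BDJW,AGJLV}. Our analysis of carving borrows the telescoping sum of Fakcharoenphol, Rao, and Talwar~\cite{FRT}. Our lower bounds adapt the reduction of Kothari, Vempala, Wein, and Xu~\cite{KVWX} from one planted clique to many.

The convex program in Section~\ref{sec:general} is that of robust PCA~\cite{CLMW}. Analyzing such programs by the contraction principle is also standard; see~\cite{SS,EvdG}. We need a version that holds for all subsets at once, and that remains accurate on a low-rank set of rows when the other rows are arbitrary.

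Huang, Jiradilok, and Mossel~\cite{HJM} denoise distances between points sampled from a metric measure space, under random noise and a lower bound on the mass of balls. Euclidean metric repair~\cite{Fan} minimizes the number of altered entries rather than a cost in a hidden metric. The scatter dimension of Abbasi et al.~\cite{Abbasi} is a different forbidden-configuration parameter, used for clustering. Lemma~\ref{lem:lp} uses the rank method of Smyth and of Alon and Pudl\'ak~\cite{AP}.

\section{Technical Overview.}\label{sec:overview}

\subsection{From clusters to trees (Section~\ref{sec:seeds}).}

A set of $\Theta(\log n)$ points can be certified as an approximate cluster by examining all its subsets, which takes polynomial time. We call a certified set a \emph{seed}. The difficulty is finding one. We show that it suffices to find a single seed whenever many of the remaining points lie in tight groups.

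Because the adversary influences which seed we find, about $\log n$ points can be misjudged by each seed. Summed over scales, this would cost $\log^2 n$. We therefore replace each seed by all the points that appear close to it. This set fills most of one true ball and lies mostly inside a larger one. The number of misjudged points then drops to the logarithm of the ratio of the two ball sizes, and these logarithms telescope.

\subsection{Finding clusters in general metrics (Section~\ref{sec:general}).}

Points in a tight group have almost the same row in the distance matrix. If the groups are large, their rows form a matrix of low rank, and a convex program recovers most of its entries. This does not reveal which pairs are close, since those pairs may be very rare. It does tell us which \emph{rows} are similar.

We split the points by row similarity and recurse. The recursion stops only when half of the points have nearly the same row. By symmetry of the matrix, almost all distances among them are then nearly equal. If the common value is small, we have a cluster. Otherwise, Tur\'an's theorem yields a large nearly equilateral set.

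\subsection{Finding clusters in Euclidean space (Section~\ref{sec:euclid}).}

For Euclidean points the Gaussian kernel matrix is positive semidefinite, so it can be denoised even when the groups are small. We use the previous scale to confine the search to a small region, where the kernel has approximate rank $D+1$. A semidefinite program then locates almost every point, provided the region has at least $D^2\polylog(n)$ points. Smaller regions are searched exhaustively, which accounts for the factor $D^{O(\log D)}$.

\subsection{Preliminaries.}

As in~\cite{AGJLV}, distinct points may have distance zero. We write $\dhat\ge0$ for the symmetric table of reports, with $\dhat(x,x)=0$. We write $B(c,r)$ for the closed ball in $(X,d)$, $\Delta$ for the diameter, and $\MST\ge\Delta$ for the optimal cost. Let $\xi_{xy}$ indicate that $\{x,y\}$ is corrupted, with $\xi_{xx}=0$. Uncorrupted pairs satisfy $d\le\dhat\le2d$. We assume $n$ is large, and set
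\[
\gamma=\tfrac12\left(\tfrac12-p\right),\qquad L=\lceil\ln n\rceil,\qquad h=\lceil10L/\gamma^2\rceil,\qquad k=2\lceil10/\gamma\rceil h .
\]
Thus $p+\gamma=\frac12-\gamma$. Fix a set $S_0$ of $k$ points in advance. For a multiset $A$, let $\med_A(x)$ be a median of $(\dhat(x,y))_{y\in A}$. The entrywise $\ell_1$, Frobenius and nuclear norms are $\|\cdot\|_1$, $\|\cdot\|_F$ and $\|\cdot\|_*$.

\begin{lemma}\label{lem:event}
With probability $1-O(n^{-3})$, the following event $\calE$ holds.
\begin{itemize}
\item[(E1)] For all disjoint $A,A'$ of size at least $h$, less than a $\frac12-\gamma$ fraction of $A\times A'$ is corrupted.
\item[(E2)] For every ball $B$ and every $W\subseteq B$ with $|W|\ge h$, at most $\gamma^{-2}\ln(e|B|/|W|)$ points outside $W$ have $(\frac12-\gamma)|W|$ or more corrupted pairs to $W$.
\item[(E3)] Every point has fewer than $(\frac12-\gamma)k$ corrupted pairs to $S_0$.
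\item[(E4)] For an absolute constant $C_0$, every $W\subseteq X$ and every $F\in\R^{W\times W}$,
\[\textstyle\sum_{x,y\in W}(\xi_{xy}-p)|F_{xy}|\le C_0\sqrt{|W|L}\,\|F\|_* .\]
\end{itemize}
\end{lemma}

\begin{proof}
By Hoeffding's inequality, (E1) fails for sets of size exactly $h$ with probability at most $n^{2h}e^{-2\gamma^2h^2}$. Larger sets follow by averaging. Similarly, (E3) fails with probability at most $ne^{-2\gamma^2k}$.

For (E2), fix $B$ and $w=|W|$, and let $s=\lceil\gamma^{-2}\ln(e|B|/w)\rceil$. The probability that some $W$ has $s$ offending points is at most
\[(e|B|/w)^w\,n^s\,e^{-2\gamma^2ws}\le(ne^{-\gamma^2w})^s\le n^{-9}.\]
There are at most $n^3$ pairs $(B,w)$.

For (E4), fix $W$ of size $m$. Diagonal terms are nonpositive and transposition preserves $\|\cdot\|_*$, so it suffices to bound
\[f(\xi)=\sup_{\|F\|_*\le1}\sum_{x<y}(\xi_{xy}-p)|F_{xy}|.\]
For independent uniform signs $\epsilon_j$ and $1$-Lipschitz maps $\psi_j$ fixing $0$, the contraction principle~\cite{LT} states that $\EE\sup_a\sum_j\epsilon_j\psi_j(a_j)\le\EE\sup_a\sum_j\epsilon_ja_j$, where $a$ ranges over any bounded set. Symmetrization and contraction give
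\[\EE f\le2\,\EE\sup_{\|F\|_*\le1}\sum_{x<y}\epsilon_{xy}F_{xy}=O(\sqrt m),\]
since the supremum is the operator norm of a triangular matrix of independent signs. The function $f$ is convex, and it is $1$-Lipschitz because $\|F\|_F\le\|F\|_*$. Such a function of independent $[0,1]$ variables satisfies $\Pr[f>\EE f+u]\le e^{-u^2/2}$~\cite[Theorem 6.10]{BLM}. Take $u^2=10mL$, and sum over the at most $n^m$ sets of each size $m$.
\end{proof}

Until Section~\ref{sec:lower} we assume $\calE$. Every tree costs at most $n\MST$, so the complement of $\calE$ is negligible in expectation.

\begin{lemma}[Robust fitting]\label{lem:fit}
Let $G\subseteq W$ and $m=|W|$. Let $Y,T,M\in\R^{G\times W}$, with $|T_{xy}-Y_{xy}|\le\tau$ on uncorrupted entries. Then
\[4\gamma\|M-T\|_1\le\|M-Y\|_1-\|T-Y\|_1+2C_0\sqrt{mL}\,\|M-T\|_*+2\tau m^2 .\]
\end{lemma}

\begin{proof}
Each entry satisfies $|M_{xy}-Y_{xy}|-|T_{xy}-Y_{xy}|\ge(1-2\xi_{xy})|M_{xy}-T_{xy}|-2\tau$. Sum, use $1-2p=4\gamma$, and apply (E4) to $M-T$ padded with zero rows.
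\end{proof}

We also use \emph{region growing}~\cite{Awerbuch} with a parameter $\eps\in(0,1]$. In a graph on $m\le n$ vertices, grow a ball until the next layer has at most $\eps$ times its size. Make the ball a \emph{piece}, discard the layer, and repeat on the remaining vertices. This discards at most $\eps m$ vertices, leaves no edge between pieces, and gives pieces of radius $O(L/\eps)$.

Real numbers are computed, and convex programs solved, to additive error $n^{-10}$. These errors are absorbed by the bounds below.

\section{Seeds and the Reduction to Search.}\label{sec:seeds}

\subsection{Seeds and Distance Estimates.}

\begin{definition}[Seed]
A set $S$ of $k$ points is a \emph{$t$-seed} if, for all disjoint $A,A'\subseteq S$ of size $h$, at least half of the pairs in $A\times A'$ have $\dhat\le t$.
\end{definition}

To \emph{scan} a set of $O(k)$ points is to test all its $k$-subsets against this definition. A scan takes time $2^{O(k)}=\poly(n)$.

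\begin{lemma}\label{lem:seed}
\begin{enumerate}
\item Every $k$-set of true diameter at most $t/2$ is a $t$-seed.
\item Every $t$-seed $S$ has a \emph{center} $c\in S$ with $|S\setminus B(c,2t)|<h$.
\item Given a $t$-seed $S$ and a $t'$-seed $S'$ with centers $c,c'$, we can compute a number $\tilde d(S,S')$ with
\[d(c,c')-2(t+t')\le\tilde d(S,S')\le2d(c,c')+4(t+t').\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from (E1). For part 2, (E1) shows that a $\gamma$ fraction of each $A\times A'$ has true distance at most $t$. By averaging, some $c\in S$ has at least $\gamma(k-1)\ge h$ points of $S$ within distance $t$. Let $A$ consist of $h$ of them. Any $h$ points of $S\setminus B(c,2t)$ would form a set $A'$ with no such pair to $A$.

For part 3, take disjoint sets $A\subseteq S$ and $A'\subseteq S'$ of size $k/2$, and return the median of $\dhat$ on $A\times A'$. Fewer than half the pairs are corrupted or have an endpoint outside its ball from part 2, since $4h/k<\gamma$. All other pairs report a value in the stated interval.
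\end{proof}

Centers are used only in the analysis. We fix one for each seed.

\begin{lemma}\label{lem:median}
Suppose $|A|\ge k/2$ and $|A\setminus B(c,\rho)|\le h$. Then
\[d(x,c)-\rho\le\med_A(x)\le2(d(x,c)+\rho)\]
for all but at most $\gamma^{-2}\ln(2e|B(c,\rho)|/|A|)<h$ points $x\in X$.
\end{lemma}

\begin{proof}
Let $R$ be any set of at most $h$ violating points, and let $W=(A\cap B(c,\rho))\setminus R$. Then $|W|\ge|A|/2\ge h$. For $x\in R$, at least half of the points $y\in A$ lie outside the ball or have $\xi_{xy}=1$. So $x$ has at least $|A|/2-2h\ge(\frac12-\gamma)|W|$ corrupted pairs to $W$. By (E2), $|R|$ obeys the stated bound. That bound is at most $L/\gamma^2<h$, so it applies to the set of all violating points.
\end{proof}

For a $t$-seed $S$, define $A(S)=\{x\in X:\med_S(x)\le12t\}$ and $f_S=\med_{A(S)}$.

\begin{lemma}\label{lem:estimate}
If $S$ is a $t$-seed with center $c$, then $d(x,c)-14t\le f_S(x)\le2d(x,c)+28t$ for all $x$ outside a set of \emph{exceptions}. The number of exceptions is less than $h$, and at most
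\[\gamma^{-2}\ln\frac{4e|B(c,14t)|}{|B(c,4t)|}.\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:median} to $S$ with $\rho=2t$. The set $A(S)$ misses at most $h$ points of $B(c,4t)$, and has at most $h$ points outside $B(c,14t)$. Since $|B(c,4t)|\ge k-h$, we get $|A(S)|\ge\frac12\max\{k,|B(c,4t)|\}$. Now apply Lemma~\ref{lem:median} to $A(S)$ with $\rho=14t$.
\end{proof}

\subsection{The Algorithm.}

Let $t_0$ be the least $t\ge0$ such that $S_0$ is a $t$-seed and $\med_{S_0}(x)\le t$ for every $x$. By (E3) and Lemma~\ref{lem:seed}, $t_0\le2\Delta$. Also by (E3), every point is within true distance $t_0$ of more than $\gamma k\ge h$ points of $S_0$, and hence within $3t_0$ of its center. So $\Delta\le6t_0$. If $t_0=0$, every tree is optimal. Otherwise let $t_i=200^{-i}t_0$ for $i\le\ell:=\lceil\log_{200}n\rceil$.

At level $0$, every point is assigned to $S_0$. For $i=1,\dots,\ell$ we do the following, using a routine \textsc{Search} specified later.
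\begin{quote}\itshape
Start with $Z=X$ and $\calS_i=\emptyset$. While \textsc{Search} returns a $t_i$-seed $S\subseteq Z$, add $S$ to $\calS_i$ and remove from $Z$ all points with $f_S\le36t_i$. Then assign each $x\in X$ to a seed $S_i(x)\in\calS_i$ with $f_{S_i(x)}(x)\le130t_i$, if there is one.
\end{quote}
A point $x$ \emph{reaches} level $i$ if, for every $1\le j\le i$, it is assigned at level $j$ and $\tilde d(S_j(x),S_{j-1}(x))\le300t_{j-1}$.
\begin{quote}\itshape
Create a node for each pair $(i,S_i(x))$ such that $x$ reaches level $i$. For $i\ge1$, its parent is $(i-1,S_{i-1}(x))$ for one such $x$. Attach each point as a leaf to the last node it reaches. Output the path through the points in depth-first order.
\end{quote}

By Lemma~\ref{lem:estimate}, an iteration removes all but $h$ points of $B(c,4t_i)$, where $c$ is the center of its seed. So each iteration makes progress on $\calE$; in any case we cap the loop at $n$ iterations. Moreover, \emph{centers at level $i$ are more than $2t_i$ apart}, since a later seed with a center within $2t_i$ of $c$ would have $k-h>h$ points in $B(c,4t_i)$.

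Let $E_i$ be the union of the exceptions of the seeds in $\calS_i$, with $E_0=\emptyset$. A point is \emph{sound} at level $i$ if it is assigned and not in $E_i$. A sound point is within $144t_i$ of the center of its seed. Let $b_i$ be the number of unsound points, so that $b_0=0$.

\begin{definition}[Search routine]
Let $g\ge1$ be an integer, $0<\delta\le1$ and $0\le\beta\le1/2$. A \emph{group} at level $i$ is a set of $g$ points of true diameter at most $\delta t_i$. Let $P(Z)$ be the largest number of points covered by disjoint groups inside $Z$. A routine is a \emph{$(g,\delta,\beta)$-search} if it returns only $t_i$-seeds contained in $Z$, and returns one whenever
\begin{equation}\label{eq:promise}
P(Z)>\beta|Z|+20b_{i-1}.
\end{equation}
It may use the output of earlier levels.
\end{definition}

\subsection{The Analysis.}

\begin{theorem}[Reduction Theorem]\label{thm:reduction}
With a $(g,\delta,\beta)$-search, the output path has true cost
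\[O\!\left(L+\frac g\delta(1+\beta L)\right)\MST .\]
\end{theorem}

We first bound the cost of the seeds and their exceptions, and then the cost of the unsound points.

\begin{lemma}\label{lem:telescope}
$\sum_{i=1}^\ell t_i(|\calS_i|+|E_i|)=O(L)\MST$.
\end{lemma}

\begin{proof}
Fix a minimum spanning tree, and let $\mu(x)$ be the total length of its edges at $x$. Then $\mu(X)=2\MST$. Let $c$ be a center at level $i\ge1$. Since $t_i<\Delta/2$, a tree path from $c$ leaves $B(c,t_i)$, and therefore $\mu(B(c,t_i))\ge t_i$. These balls are disjoint within a level. For $x\in B(c,t_i)$ we have $B(c,14t_i)\subseteq B(x,3t_{i-1})$ and $B(c,4t_i)\supseteq B(x,3t_i)$. Lemma~\ref{lem:estimate} now gives
\[t_i(|\calS_i|+|E_i|)\le O(1)\sum_{x\in X}\mu(x)\ln\frac{4e|B(x,3t_{i-1})|}{|B(x,3t_i)|}.\]
For each $x$, the logarithms sum over $i$ to at most $\ell\ln(4e)+\ln n$.
\end{proof}

\begin{lemma}\label{lem:unsound}
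$\sum_{i=1}^\ell t_ib_i=O\big(L+(g/\delta)(1+\beta L)\big)\MST$.
\end{lemma}

\begin{proof}
Fix a Hamiltonian path $\Pi$ of cost at most $2\MST$. Let $Z$ be the set left at the end of level $i$, and let $P=P(Z)$. We can cut $\Pi$ into $N_i\le3\MST/(\delta t_i)$ intervals of diameter at most $\delta t_i$. Packing groups inside each interval shows that $|Z|\le P+gN_i$. The search has failed, so \eqref{eq:promise} is false. As $\beta\le1/2$, this gives
\[P\le2\beta gN_i+40b_{i-1}.\]

Next cut $\Pi$ into blocks of $2g$ consecutive points, the last possibly shorter. Let $w_i$ count the blocks of diameter greater than $\delta t_i$. The block diameters sum to at most $2\MST$ and the scales are geometric, so $\sum_it_iw_i\le4\MST/\delta$.

An unassigned point outside $E_i$ is more than $51t_i$ from every center of level $i$. Suppose its block is full and has diameter at most $\delta t_i$. Then the whole block is more than $50t_i$ from every such center, and so lies in $Z\cup E_i$. The block therefore contains a group inside $Z$, or $g$ points of $E_i$. Such blocks hold at most $2P+2|E_i|$ points in total. Hence
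\[b_i\le3|E_i|+2P+2g(w_i+1)\le80b_{i-1}+3|E_i|+4\beta gN_i+2g(w_i+1).\]
Multiply by $t_i$ and sum over $i$. Since $80t_i=0.4t_{i-1}$, the terms $b_{i-1}$ can be moved to the left side. Lemma~\ref{lem:telescope} bounds the terms $|E_i|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Place each node at the center of its seed. The output costs at most twice the resulting tree. By Lemma~\ref{lem:seed}, the edge from a level-$i$ node to its parent has length at most $303t_{i-1}$. These edges cost $O(L)\MST$ in total by Lemma~\ref{lem:telescope}.

For a point $x$, let $j$ be the first level at which it is unsound, or $\ell+1$ if there is none. For $1\le i<j$, Lemma~\ref{lem:seed} gives
\[\tilde d(S_i(x),S_{i-1}(x))\le292(t_i+t_{i-1})\le300t_{i-1}.\]
So $x$ reaches level $j-1$, where it is within $144t_{j-1}$ of its center. The later centers it reaches move by at most $303\sum_{i\ge j-1}t_i$ in total. Its leaf edge thus has length $O(t_{j-1})$. The leaf edges cost $O(\sum_it_ib_i+nt_\ell)$ in total, and $nt_\ell\le2\Delta$. Lemma~\ref{lem:unsound} completes the proof.
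\end{proof}

\begin{remark}
Testing every $k$-subset of $Z$ is a $(k,1/2,0)$-search. So exhaustive search gives ratio $O(\log n)$ in time $n^{O(\log n)}$ on all metrics. The next two sections avoid this enumeration.
\end{remark}

\section{Finding Spanning Trees in General Metrics.}\label{sec:general}

\subsection{The Search Routine.}

Fix a level $i\ge1$, and write $t=t_i$ and $q=q(X)$. Since seeds can be verified, the routine tries every $q\in\{2,\dots,n+1\}$; we analyze the correct value. Set
\[\eta=q^{-2}L^{-3},\qquad\delta=\eta/L^2,\qquad\theta=L^3/\eta,\qquad g=(L^3\theta/\eta)^2=q^8L^{24}.\]
We assume $\sigma\le\delta$. Define
\[\phi(s)=\min\{\ln\max(8s/t,1),\,2L\},\qquad\Phi_{xy}=\phi(d(x,y)),\qquad Y_{xy}=\phi(\dhat(x,y)).\]
Since $t\ge\Delta/(1200n)$, no true distance reaches the cap $2L$. Uncorrupted entries satisfy $|Y_{xy}-\Phi_{xy}|\le\delta$. The function $\phi$ is $(8/t)$-Lipschitz, so two points of one group have rows of $\Phi$ that differ by at most $8\delta$ in each entry.

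The routine calls the following procedure on $W=Z$. Here $m=|W|$, all matrices are restricted to $W\times W$, and $M_x$ denotes row $x$ of $M$.
\begin{quote}\itshape
Compute a matrix $M$ minimizing $\|M-Y\|_1+\theta\sqrt m\,\|M\|_*$. Join $x,y\in W$ if $\|M_x-M_y\|_1\le3\eta m$, and apply region growing with $\eps=1/(100L)$. Recurse on every piece of size at most $m/2$. A larger piece $W'$ is \emph{terminal}: cut it into $\lceil|W'|/(12k)\rceil$ chunks of size at most $12k$, and scan each chunk.
\end{quote}
The recursion has depth at most $2L$, and the sets at each depth are disjoint. It therefore runs in polynomial time.

\subsection{The Analysis.}

In a call on $W$, say that $x$ is \emph{accurate} if $\|M_x-\Phi_x\|_1\le\eta m$. The next lemma assumes nothing about the points of $W\setminus G$. This is what keeps errors from multiplying along the recursion.

\begin{lemma}\label{lem:rows}
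If $G\subseteq W$ is covered by $N$ groups, then the number of inaccurate points in $G$ is
\[O\big((L\theta/\eta)\sqrt{Nm}+mL^{-3/2}\big).\]
\end{lemma}

\begin{proof}
Choose one representative in $G$ for each group meeting $G$. Let $T\in\R^{G\times W}$ give each point the row of $\Phi$ belonging to its representative. Then $T$ has rank at most $N$ and entries in $[0,2L]$, so $\|T\|_*\le2L\sqrt N\,m$.

Write $M_G$ for the rows of $M$ indexed by $G$. Replacing $M_G$ by $T$ increases the nuclear norm of $M$ by at most $\|T\|_*$, because zeroing rows cannot increase it. Comparing $M$ with this matrix, and with the zero matrix, gives
\[\|M_G-Y_G\|_1-\|T-Y_G\|_1\le\theta\sqrt m\,\|T\|_*,\qquad\|M_G\|_*\le\|M\|_*\le2Lm^{3/2}/\theta .\]
Apply Lemma~\ref{lem:fit} with $\tau=9\delta$. Using $\theta\ge\sqrt L$ and $\|T-\Phi_G\|_1\le8\delta m^2$, we obtain
\[\|M_G-\Phi_G\|_1=O\big(L\theta\sqrt{N/m}+L^{3/2}/\theta+\delta\big)m^2 .\]
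Each inaccurate point contributes more than $\eta m$ to the left side.
\end{proof}

\begin{lemma}\label{lem:survive}
Suppose $P(Z)>|Z|/2$. Then some call has a terminal piece $W'$ containing at least $\max\{4k,|W'|/3\}$ points that are accurate in that call.
\end{lemma}

\begin{proof}
Fix disjoint groups covering more than half of $Z$, and call their points \emph{live}. A live point dies if it is inaccurate in a call or is discarded by region growing. Two accurate points of one group satisfy $\|M_x-M_y\|_1\le(2\eta+8\delta)m\le3\eta m$, so they are joined. The live points of a group therefore always stay in a single piece.

Consider the calls at one depth. Suppose the call on $W$ receives live points from $N_W$ groups. Then $\sum_WN_W\le|Z|/g$, so Cauchy--Schwarz gives $\sum_W\sqrt{N_W|W|}\le|Z|/\sqrt g$. By Lemma~\ref{lem:rows}, at most $O(L^{-3/2})|Z|+|Z|/(100L)$ points die at this depth. In total at most $(0.02+o(1))|Z|$ points die, and the others end in terminal pieces.

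Ignore the groups with fewer than $4k$ survivors. This loses at most $4k|Z|/g=o(|Z|)$ points, so at least $|Z|/3$ remain. Terminal pieces are disjoint, so the remaining points fill at least a third of one of them. That piece contains all the survivors of a group that was not ignored, and so has at least $4k$ of them.
\end{proof}

\begin{lemma}\label{lem:turan}
The piece $W'$ of Lemma~\ref{lem:survive} contains a set $C$ of true diameter at most $t/2$ with $|C|\ge\max\{2k,|W'|/6\}$.
\end{lemma}

\begin{proof}
Let $G$ be the set of accurate points in $W'$, and let $m$ be the size of the set on which the call was made. Then $|G|>m/6$. The piece has radius $O(L^2)$ in the graph, so $\|\Phi_x-\Phi_y\|_1=O(L^2\eta m)$ for all $x,y\in G$. For independent uniform $x,y,z,w\in G$, symmetry of $\Phi$ gives
\[\EE|\Phi_{xz}-\Phi_{yw}|\le\EE|\Phi_{xz}-\Phi_{yz}|+\EE|\Phi_{zy}-\Phi_{wy}|=O(L^2\eta)=O\big(1/(q^2L)\big).\]
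Fixing $y$ and $w$, we find a number $a$ with $\EE|\Phi_{xz}-a|=O(1/(q^2L))$. Call an ordered pair $(x,z)\in G^2$ \emph{deviant} if $|\Phi_{xz}-a|>1/(4q)$. By Markov's inequality, there are at most $|G|^2/q$ deviant pairs when $n$ is large.

Suppose $a>1/(4q)$. Then all diagonal pairs are deviant. The other deviant pairs form a graph whose average degree $\bar d$ satisfies $\bar d+1\le|G|/q$. By Tur\'an's theorem, this graph has an independent set of $q$ points. On that set $\Phi$ is positive off the diagonal, so $d=(t/8)e^{\Phi}$ there. Its distances thus agree up to a factor $e^{1/(2q)}\le1+1/q$. This contradicts the definition of $q(X)$.

Hence $a\le1/(4q)$. Some $x\in G$ has at least $|G|/2$ non-deviant partners $z$. Each satisfies $d(x,z)\le(t/8)e^{1/(2q)}\le t/4$. Let $C$ be the set of these partners.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If every chunk of $W'$ had fewer than $k$ points of $C$, we would get $|C|<|W'|/12+k\le|C|$. So some chunk contains $k$ points of $C$, and these form a seed by Lemma~\ref{lem:seed}. The routine is therefore a $(g,\delta,1/2)$-search. Theorem~\ref{thm:reduction} gives the ratio $O(gL/\delta)=O(q^{10}L^{30})$.
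\end{proof}

\subsection{The Index of Normed Spaces.}

\begin{lemma}\label{lem:lp}
For $1\le s<\infty$, we have $q(\ell_s^D)=O(s^2D^4)$.
\end{lemma}

\begin{proof}
Suppose $q\ge\max\{s^2,324\}$ points have all distances in $[1,1+1/q]$. Each coordinate ranges over an interval of length at most $1+1/q$, and $u\mapsto|u|^s$ is $es$-Lipschitz for $|u|\le1+1/q$. Let $R=\lceil sD\sqrt q\,\rceil$. Round each coordinate $x_j$ to a value $\bar x_j$ within $2/R$, using a grid of $R$ values in its interval.

The matrix $H_{xy}=1-\sum_j|\bar x_j-y_j|^s$ has rank at most $DR+1$. It differs from the identity by at most $2esD/R+es/q\le9/\sqrt q$ in each entry. Hence its rank is at least $(\operatorname{tr}H)^2/\|H\|_F^2=\Omega(q)$. This gives $q=O(sD^2\sqrt q)$.
\end{proof}

\section{Finding Spanning Trees in Euclidean Space.}\label{sec:euclid}

\subsection{The Search Routines.}

We may assume $D\le n$. Fix a level $i\ge1$ and write $t=t_i$. Set
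\[\delta=10^{-3},\qquad\omega=L^5t,\qquad a=\frac1{25L^5},\qquad m_0=D^2L^{49},\qquad\kappa(s)=e^{-s^2/(2\omega^2)} .\]
We assume $\sigma\le1/(DL^{24})$. Routine A runs all three steps below. Routine B runs only the first two.

\begin{enumerate}
\item \textbf{Localize.} Take the points of $Z$ that were assigned at level $i-1$. Join $x$ and $y$ if $\tilde d(S_{i-1}(x),S_{i-1}(y))\le600t_{i-1}$. Apply region growing with $\eps=1/(10L)$.
\item \textbf{Embed.} On each piece $W$, let $Y_{xy}=\kappa(\dhat(x,y))$. Minimize $\|M-Y\|_1$ over positive semidefinite matrices with unit diagonal, and put $d_M(x,y)=\sqrt{2-2M_{xy}}$. While some unused point has $5k$ unused points within $d_M$-distance $3a$, mark $5k$ of them as a used \emph{batch} and scan it.
\item \textbf{Enumerate.} On each piece with $|W|<m_0$, try every multiset $Q$ of $\lceil4\gamma^{-2}\ln m_0\rceil$ points of $W$. If $\{x\in W:\med_Q(x)\le t/10\}$ has at least $2k$ points, scan any $2k$ of them.
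\end{enumerate}
Steps 1 and 2 take polynomial time. Step 3 takes time $\poly(n)\,m_0^{O(\log m_0)}\le\poly(n)\,D^{O(\log D)}$.

\subsection{The Analysis.}

The true kernel matrix $K_{xy}=\kappa(d(x,y))$ is positive semidefinite with unit diagonal. For $G\subseteq W$, write $K[G]$ and $M[G]$ for the principal submatrices.

\begin{lemma}\label{lem:embed}
Let $m=|W|$ and $G\subseteq W$. Suppose the eigenvalues of $K[G]$ after the largest $r$ sum to at most $\tau m$. Then there are vectors $(u_x)_{x\in G}$ and $(v_x)_{x\in G}$, with Gram matrices $K[G]$ and $M[G]$, such that
\[\sum_{x\in G}\|u_x-v_x\|^2\le2\tau m+O(m)\big(r\sqrt{L/m}+r\sigma\big)^{1/2}.\]
\end{lemma}

\begin{proof}
Uncorrupted entries satisfy $|K_{xy}-Y_{xy}|\le\sigma$, because $|s\kappa'(s)|\le1$. The matrix $K$ is feasible, and $\|M-K\|_*\le2m$. So Lemma~\ref{lem:fit} gives
\[\|M-K\|_F^2\le2\|M-K\|_1=O\big(\sqrt{L/m}+\sigma\big)m^2 .\]
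Let $F=K[G]-M[G]$. It has trace zero, so $\|F\|_*$ is twice the sum of its positive eigenvalues. Since $F\preceq K[G]$, its $j$th largest eigenvalue is at most that of $K[G]$. Therefore $\|F\|_*\le2\sqrt r\,\|F\|_F+2\tau m$.

The Powers--St{\o}rmer inequality~\cite{PS} states that $\|A^{1/2}-B^{1/2}\|_F^2\le\|A-B\|_*$ for positive semidefinite $A,B$. Take $u_x$ and $v_x$ to be the rows of $K[G]^{1/2}$ and $M[G]^{1/2}$.
\end{proof}

These vectors satisfy $\|v_x-v_y\|=d_M(x,y)$. With $z=d(x,y)^2/\omega^2$, they also satisfy
\begin{equation}\label{eq:feature}
\tfrac12\min\{z,1\}\le\|u_x-u_y\|^2=2-2e^{-z/2}\le z .
\end{equation}
In particular, two points of one group have $\|u_x-u_y\|\le\delta t/\omega=a/40$.

\begin{lemma}\label{lem:euclidsearch}
Routine A is a $(50k,\delta,1/L)$-search. Routine B is a $(2m_0/D,\delta,1/2)$-search.
\end{lemma}

\begin{proof}
Let $g$ and $\beta$ be the parameters of the routine considered. In both cases $g\ge50k$ and $\beta\ge1/L$. Assume \eqref{eq:promise}, and fix disjoint groups witnessing it. Soundness below refers to level $i-1$.

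\textbf{Choosing a piece.} Two sound points of one group have centers within $289t_{i-1}$, so Lemma~\ref{lem:seed} shows that they are joined. Conversely, joined points have centers within $604t_{i-1}$. Since pieces have radius $O(L^2)$, the sound points of a piece have true diameter $O(L^2t)$.

Delete from each group its unsound points and those discarded by region growing. If at least $g/2$ points remain, call them the \emph{core} of the group; otherwise drop the group. Each core lies in a single piece. The total number of core points is at least
\[P(Z)-2\left(b_{i-1}+\frac{|Z|}{10L}\right)>0.8\beta|Z|+18b_{i-1}.\]
So there is a piece $W$, with $m$ points, $n_c$ core points and $n_u$ unsound points, such that
\begin{equation}\label{eq:piece}
n_c\ge0.8\beta m+18n_u .
\end{equation}
When we apply Lemma~\ref{lem:embed} to a set $G$, we call a point \emph{located} if it lies in $G$ and $\|u_x-v_x\|\le a$.

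\textbf{Case 1: $m\ge m_0$.} Let $G$ be the set of sound points of $W$. Move the origin to one of them, and put $z_x=x/\omega$, so that $\|z_x\|^2=O(L^{-6})$ on $G$. We have
\[K_{xy}=e^{-\|z_x\|^2/2}e^{-\|z_y\|^2/2}\sum_{j\ge0}\frac{\langle z_x,z_y\rangle^j}{j!}.\]
The terms with $j\le1$ form a matrix of rank at most $D+1$. The other terms form a positive semidefinite matrix with diagonal entries at most $\|z_x\|^4/2=O(L^{-12})$. So Lemma~\ref{lem:embed} applies with $r=D+1$ and $\tau=O(L^{-12})$. Its bound is $O(mL^{-12})=O(ma^2/L^2)$. By \eqref{eq:piece}, the number of unlocated points of $W$ is at most $n_u+O(m/L^2)\le n_c/10$.

\textbf{Case 2: $m<m_0$, Routine B.} Let $G$ be the set of core points of $W$. By \eqref{eq:piece}, $n_c\ge0.4m$. The number $r$ of cores in $W$ is at most $2m/g=Dm/m_0$. Hence $r\le D$ and $r\sqrt{L/m}\le L^{-24}$.

By \eqref{eq:feature}, each $u_x$ is within $a/40$ of the span of one chosen vector from each core. So we may take $\tau=a^2/1600$ in Lemma~\ref{lem:embed}. At most $m/800+O(m/L^2)\le n_c/10$ core points are then unlocated.

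\textbf{Finishing Cases 1 and 2.} In both cases at least $0.9n_c$ core points are located, and at most $2.5n_c$ points of $W$ are unlocated. Located points of one core are pairwise within $d_M$-distance $3a$. So Step 2 leaves fewer than $5k$ of them unused, which is at most a fifth of the core. The batches thus contain at least $0.7n_c$ located points.

Since $0.7/(0.7+2.5)>1/5$, some batch has $k$ located points. They satisfy $\|u_x-u_y\|\le8a$. By \eqref{eq:feature}, their true diameter is at most $\sqrt{128}\,a\omega<t/2$. The scan finds a seed.

\textbf{Case 3: $m<m_0$, Routine A.} Let $C\subseteq W$ be a core, so that $|C|\ge25k$. Call a point \emph{typical} if it has at most $\frac{1-\gamma}2|C|$ corrupted pairs to $C$. Fewer than $h$ points are atypical. Indeed, in a set $R$ of $h$ atypical points, each would have at least $(\frac12-\gamma)|C|$ corrupted pairs to $C\setminus R$, contradicting (E1).

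Sample $Q$ from $C$ uniformly with repetition. By Hoeffding's inequality, a given typical point has half or more of its pairs to $Q$ corrupted with probability at most $m_0^{-2}$. So there is a choice of $Q$ for which this happens to no typical point of $W$. Fix $y\in C$. For this $Q$, every typical $x\in W$ satisfies
\[d(x,y)-\delta t\le\med_Q(x)\le2(d(x,y)+\delta t).\]
The set formed in Step 3 therefore contains at least $|C|-h\ge2k$ points. All but $h$ of its points lie in $B(y,t/4)$, so any $2k$ of them contain a seed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Apply Theorem~\ref{thm:reduction}. Routine A gives ratio $O(L+k)=O(\log n)$. Routine B gives ratio $O(Lm_0/D)=O(DL^{50})$.
\end{proof}

\section{Lower Bounds.}\label{sec:lower}

\paragraph{The construction.} We are given a graph on $N$ vertices with a planted clique of size $s=\lceil N^{1/2-\eps}\rceil$. Following~\cite{KVWX}, add $N-1$ disjoint $s$-cliques on new vertices. Make every other new pair an edge independently with probability $1/2$. The vertices are now partitioned into fewer than $2N$ \emph{cells}: $N$ cliques and $N-s$ singletons. We may also pad to any larger size $n\le\poly(N)$ by adding one more clique cell in the same way.

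Delete each edge independently with probability $1/3$, and relabel the vertices at random. Report $0$ on edges and $1$ on non-edges. Let $d_0$ equal $0$ within cells and $1$ across cells. Given the cells, the reports are the values of $d_0$, each flipped independently with probability $1/3$. For $p\ge1/3$ an adversary can produce this distribution by flipping each corrupted pair with probability $1/(3p)$.

\begin{lemma}\label{lem:decode}
Suppose an algorithm outputs a tree of expected $d_0$-cost at most $Ns/(1000L)$. Then the planted clique can be recovered with probability $1/2-o(1)$ in additional polynomial time.
\end{lemma}

\begin{proof}
List the vertices in depth-first order, and split the list into maximal runs that lie in one cell. The number of runs is at most one plus twice the cost of the tree. Given the relabeled instance and its cells, the original clique is uniform among the $N$ cliques. Its expected number of runs is therefore at most $s/(400L)$. With probability at least $1/2$, it has a run of length at least $200L$.

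Let $b=\lceil10\ln N\rceil$. Except with probability $N^{2b}2^{-b^2}=o(1)$, every $b$ clique vertices have fewer than $b$ common neighbors outside the clique in the input graph. With high probability, no outside vertex has more than $2s/3$ neighbors in the clique.

For each window of $b$ consecutive input vertices in the list, let $V$ consist of the window and its common neighbors in the input graph. Keep the vertices with at least $3s/4$ neighbors in $V$. For a window inside the clique, this returns exactly the clique. With high probability it is the only clique of size $s$, so we can recognize it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We use no padding, so $n\le2Ns\le N^{3/2}$.

For part 1, note that $q\le n^{1/3-\eps}\le s$. Choose independent uniform bits $\zeta_{xy}$, and set
\[d(x,y)=d_0(x,y)+4(1+\zeta_{xy})/q\qquad(x\ne y).\]
This is a metric, since any function with values in $\{1,2\}$ on distinct pairs is one. Add the same known terms to the reports. Any two of the four possible distances differ by a factor greater than $1+1/q$. So $\zeta$ is constant on every nearly equilateral set of $q$ points. For $q\ge3\log_2n$, a union bound shows that with high probability there is no such set. We fix $\zeta$ with this property.

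We have $\MST\le2N+8n/q\le18Ns/q$ and $d_0\le d$. A ratio $o(q/\log n)$ therefore meets the hypothesis of Lemma~\ref{lem:decode}.

For part 2, run the construction with $\eps/2$ in place of $\eps$. Put the cells at the vertices of a regular simplex with unit sides in $\R^D$, where $D=2N$. Then $d=d_0$ and $\MST\le2N$. A ratio $D^{1/2-\eps}\polylog(n)$ is $o(s/L)$, so Lemma~\ref{lem:decode} applies. Finally, time $\poly(n)D^{o(\log D)}$ is $N^{o(\log N)}$ on these instances.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Every instance has $q(X)\le q(H_n)$. So the first statement implies the second by Theorem~\ref{thm:general}.

Conversely, suppose $q(H_n)>n^{c_0}$ for some $c_0\in(0,1/2)$ and infinitely many $n$. For such $n$, let $q=\lfloor n^{c_0}\rfloor$. After rescaling, $H_n$ has $q$ points with all distances in $[(1+1/q)^{-1},1]$. Run the construction with $N=\lfloor q/2\rfloor$ and $s=\lceil N^{1/3}\rceil$, padded to $n$ points. Place its at most $2N$ cells at distinct points of this set.

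Let $c=c_0/4$. Then $\sigma=n^{-c}\ge1/q$, so $1$ is a legal uncorrupted report for two points in different cells. An $O(n^c)$-approximation gives a tree of expected $d_0$-cost $O(N^{5/4})=o(Ns/L)$. Given $N$, we can try all of the polynomially many values of $n$ that lead to it. By Lemma~\ref{lem:decode}, this recovers the planted clique for infinitely many $N$, contradicting the hypothesis.
\end{proof}

\appendix
\section{AI Disclosure.}
This paper, including its proofs, was produced by an AI system. It has not been independently verified.

\end{document}
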